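\documentclass[a4paper,11pt]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[lem]{Example}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb N}
\renewcommand{\epsilon}{\varepsilon}

\title[Arbitrarily increasing sums of partial quotients]{Arbitrarily increasing sums of partial quotients in continued fraction expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $S_n(x)$ be the sum of the first $n$ partial quotients of an irrational $x\in(0,1)$. We determine the Hausdorff dimension of
\[
E_\varphi=\left\{x\in(0,1):\lim_{n\to\infty}\frac{S_n(x)}{\varphi(n)}=1\right\}
\]
for every function $\varphi$, with no assumption on its growth or regularity. Particular families of functions were treated by Iommi and Jordan, Wu and Xu, Xu, Liao and Rams, and Fang, Moreira and Zhang. As consequences, we characterize the functions for which the dimension is $1$, and we show that if $\varphi(n)/n\to\infty$ and $\varphi(n+1)/\varphi(n)\to1$, then the dimension is $1$ when $\log\varphi(n)=o(\sqrt n)$ and $1/2$ in every other case. The method also applies to the largest partial quotient and to sums of powers of partial quotients.
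\end{abstract}

\maketitle

\section{Introduction}

An irrational number $x\in(0,1)$ is determined by its continued fraction expansion
\[
x=[a_1(x),a_2(x),\dots]=\cfrac{1}{a_1(x)+\cfrac{1}{a_2(x)+\ddots}}.
\]
The partial quotients are read off from the orbit of $x$ under the Gauss map $T(x)=1/x \bmod 1$, by $a_n(x)=\lfloor 1/T^{n-1}(x)\rfloor$. We write $q(a_1,\dots,a_n)$ for the denominator of the convergent $[a_1,\dots,a_n]$.

For the Lebesgue measure, the sums $S_n(x)=a_1(x)+\dots+a_n(x)$ obey a weak law of large numbers with normalization $n\log n/\log 2$ (Khintchine \cite{Kh}), but no strong law with a regular normalization (Philipp \cite{Ph}). This leads one to prescribe the growth and to ask for the Hausdorff dimension of
\[
E_\varphi=\left\{x\in(0,1):\lim_{n\to\infty}\frac{S_n(x)}{\varphi(n)}=1\right\}.
\]

Iommi and Jordan \cite{IJ} solved the case $\varphi(n)=\alpha n$. For $\varphi(n)=\exp(n^\gamma)$, the dimension is $1$ if $\gamma<1/2$ by Wu and Xu \cite{WX}, and it is $1/2$ if $\gamma\geq1$ by Xu \cite{Xu}, who also found the value $1/(\gamma+1)$ for $\varphi(n)=\exp(\gamma^n)$, $\gamma>1$. Liao and Rams \cite{LR} proved that the dimension is $1/2$ for $\exp(n^\gamma)$ with $\gamma\in[1/2,1)$, so that it jumps at $\gamma=1/2$. Ma \cite{Ma} showed that full dimension requires $\varphi(n)/n\to\infty$ and $\liminf\log\varphi(n)/n=0$, and that it is possible for some step-like functions much larger than $\exp(\sqrt n)$. The closest work is that of Fang, Moreira and Zhang \cite{FMZ}. Assuming $\varphi(n)/n\to\infty$, they proved that the dimension is $1$ if $\log\varphi(n)=o(\sqrt n)$, and gave two sufficient conditions for it to be at most $1/2$. They also computed it for two families of step functions, where it takes every value in $(1/2,1)$. In this paper we compute the dimension for all $\varphi$.

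The set $E_\varphi$ does not change when $\varphi$ is replaced by an asymptotically equivalent function, and it is non-empty exactly when $\varphi$ is equivalent to a strictly increasing sequence of positive integers. So nothing is lost by assuming that $\varphi:\N\to[1,\infty)$ is non-decreasing and that $E_\varphi\neq\emptyset$. The last condition holds for every strictly increasing $\varphi:\N\to\N$. It also holds for every non-decreasing $\varphi$ with $\varphi(n)/n\to\infty$, since such a function is equivalent to $\lfloor\varphi(n)\rfloor+n$.

The answer involves one function that does not depend on $\varphi$, the pressure of partial quotients with mean at most $\alpha$:
\begin{equation}\label{defF}
F_s(\alpha)=\lim_{\ell\to\infty}\frac1\ell\log\sum_{a_1+\dots+a_\ell\leq\alpha\ell}q(a_1,\dots,a_\ell)^{-2s},\qquad s\in[0,1],\ \alpha\geq1.
\end{equation}
We put $F_s(\alpha)=F_s(1)$ for $\alpha<1$. Given $\epsilon\in(0,1/10)$, we record the times at which $\varphi$ has grown by the factor $1+\epsilon$:
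\begin{equation}\label{defn}
n_0=1,\qquad n_k=\min\{n:\varphi(n)\geq(1+\epsilon)\varphi(n_{k-1})\}.
\end{equation}
Set
\[
\ell_k=n_k-n_{k-1}-1,\qquad b_k=\varphi(n_k-1)-\varphi(n_{k-1})+\epsilon^2\varphi(n_{k-1}).
\]
Let $s_k(\epsilon)$ be the unique solution $s\in[0,1)$ of
\begin{equation}\label{eqmain}
\sum_{j=1}^k\ell_jF_s\Big(\frac{b_j}{\ell_j}\Big)=(2s-1)\sum_{j=1}^k\log\varphi(n_j)+(1-s)\log\varphi(n_k),
\end{equation}
where terms on the left with $\ell_j=0$ are omitted.

\begin{thm}\label{main}
Let $\varphi:\N\to[1,\infty)$ be any non-decreasing function with $E_\varphi\neq\emptyset$. Then
\[
\dim_HE_\varphi=\lim_{\epsilon\to0}\ \liminf_{k\to\infty}s_k(\epsilon)=\inf_{0<\epsilon<1/10}\ \liminf_{k\to\infty}s_k(\epsilon).
\]
\end{thm}

For superlinear $\varphi$, the function $F$ can be replaced by the usual pressure
\[
P(s)=\lim_{\ell\to\infty}\frac1\ell\log\sum_{a_1,\dots,a_\ell\in\N}q(a_1,\dots,a_\ell)^{-2s},\qquad s>\frac12 .
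\]
Let $\theta_k(\epsilon)$ be the unique solution $s\in(1/2,1)$ of
\begin{equation}\label{eqP}
n_kP(s)=(2s-1)\sum_{j=1}^k\log\varphi(n_j)+(1-s)\log\varphi(n_k).
\end{equation}

\begin{thm}\label{super}
Let $\varphi$ be non-decreasing with $\varphi(n)/n\to\infty$, and put
\[
\xi=\limsup_{n\to\infty}\frac{\log\varphi(n+1)}{\sum_{i=1}^n\log(\varphi(i)/i)}\in[0,\infty].
\]
Then
\[
\dim_HE_\varphi=
\begin{cases}
\displaystyle\lim_{\epsilon\to0}\ \liminf_{k\to\infty}\theta_k(\epsilon)&\text{if }\xi=0,\\[2mm]
1/(2+\xi)&\text{if }\xi>0.
\end{cases}
\]
\end{thm}

In the subexponential range, a single number decides the dimension.

\begin{cor}\label{subexp}
Let $\varphi$ be non-decreasing with $\varphi(n)/n\to\infty$ and $\log\varphi(n)=o(n)$.
\begin{itemize}
\item[i)] The limit
\[
\Gamma=\lim_{\epsilon\to0}\ \limsup_{k\to\infty}\frac1{n_k}\sum_{j=1}^k\log\varphi(n_j)\in[0,\infty]
\]
exists, and $\dim_HE_\varphi$ is the solution of $P(s)=(2s-1)\Gamma$, understood to be $1/2$ if $\Gamma=\infty$.
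\item[ii)] If $\varphi(n+1)/\varphi(n)\to1$, then $\dim_HE_\varphi=1$ when $\log\varphi(n)=o(\sqrt n)$, and $\dim_HE_\varphi=1/2$ otherwise.
\end{itemize}
\end{cor}

Part ii) contains the main theorem of \cite{LR}. It shows that the jump found there is not a feature of the family $\exp(n^\gamma)$: a superlinear function can give a value in $(1/2,1)$ only if $\limsup\varphi(n+1)/\varphi(n)>1$. For $\varphi(n)=\exp(c\lfloor\sqrt n\rfloor)$ we have $n_k=(k+1)^2$ when $\epsilon$ is small, so $\Gamma=c/2$, in agreement with \cite{FMZ}.

We also close the gap between the necessary conditions for full dimension in \cite{Ma} and the sufficient ones in \cite{WX,LR,FMZ}.

\begin{cor}\label{full}
Let $\varphi$ be as in Theorem \ref{main}. Then $\dim_HE_\varphi=1$ if and only if $\varphi(n)/n\to\infty$ and, for every $\epsilon\in(0,1/10)$,
\[
\lim_{k\to\infty}\frac1{n_k}\sum_{j=1}^k\log\varphi(n_j)=0.
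\]
\end{cor}

Theorem \ref{main} also covers functions with $\liminf\varphi(n)/n<\infty$ that are not asymptotically linear, for which \cite{Ma} gives only bounds; see Example \ref{example}. In Section \ref{gen} we extend Theorem \ref{super} to the largest partial quotient and to sums of powers.

Several ideas come from earlier work. Inserting large partial quotients at times like \eqref{defn}, with free ones in between, is the construction of \cite{WX} and \cite{LR}. The form of \eqref{eqP} is that of the pressure equations in \cite{WW} and \cite[Theorem A]{FMZ}, where the positions of the large partial quotients are prescribed. The expression $1/(2+\xi)$ is modelled on \cite[Lemma 3.2]{FLWW}. Two further ingredients allow us to treat every $\varphi$. One is a covering in which neither the positions of the large partial quotients nor any limits are assumed known, and which loses nothing on the exponential scale. The other is a gluing lemma (Lemma \ref{glue}), which passes from approximate to exact asymptotics without loss of dimension.

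\section{Preliminaries}

For a word $w=(a_1,\dots,a_n)\in\N^n$, let $|w|=n$ and $S(w)=a_1+\dots+a_n$. Let $I(w)$ be the basic interval of rank $n$ formed by the numbers whose expansion begins with $w$. We ignore the rational points. The empty word has $q=1$. We use the following standard facts (see \cite{KhB}):
\begin{gather}
\tfrac12q(w)^{-2}\leq|I(w)|\leq q(w)^{-2},\qquad q(v)q(w)\leq q(vw)\leq2q(v)q(w),\label{basic1}\\
\prod_{i=1}^na_i\leq q(w)\leq\prod_{i=1}^n(a_i+1),\qquad q(w)^2\geq2^{n-1}.\label{basic2}
\end{gather}
Moreover $|I(wa)|\geq|I(w)|/(3a^2)$ for $a\in\N$. For $d>0$, the set $J(w,d)=\bigcup_{a\geq d}I(wa)$ is an interval, and
\begin{equation}\label{basic3}
|J(w,d)|\leq d^{-1}q(w)^{-2}\leq2d^{-1}|I(w)|.
\end{equation}
The pressure $P$ is finite and convex on $(1/2,\infty)$. By \eqref{basic1} and \eqref{basic2}, it is strictly decreasing, $P(1)=0$, and $P(s)\geq\log(\zeta(2s)-1)\to\infty$ as $s\downarrow1/2$.

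Put
\[
W_s(\ell,b)=\sum_{w\in\N^\ell,\ S(w)\leq b}q(w)^{-2s}.
\]

\begin{lem}\label{lemF}
Let $s\in[0,1]$ and $\alpha\geq1$.
\begin{itemize}
\item[i)] The limit \eqref{defF} exists and is finite, and $W_s(\ell,\alpha\ell)\leq4e^{\ell F_s(\alpha)}$ for all $\ell$. The function $F_s$ is non-decreasing, and it is concave on $(1,\infty)$.
\item[ii)] If $s<t\leq1$, then $(t-s)\log2\leq F_s(\alpha)-F_t(\alpha)\leq2(t-s)\log(\alpha+1)$.
\item[iii)] If $s<1/2$, then $F_s(\alpha)-(1-2s)\log\alpha$ is bounded on $[1,\infty)$. If $s>1/2$, then $F_s(\alpha)\to P(s)$ as $\alpha\to\infty$.
\item[iv)] $F_1(\alpha)<0\leq F_0(\alpha)$.
\end{itemize}
\end{lem}

\begin{proof}
By \eqref{basic1},
\[
W_s(\ell+\ell',b+b')\geq\tfrac14W_s(\ell,b)W_s(\ell',b').
\]
Also $4^{-\ell}\leq W_s(\ell,\alpha\ell)\leq2^{\alpha\ell}$. Hence the limit exists, is finite, and equals $\sup_\ell\ell^{-1}\log(W_s(\ell,\alpha\ell)/4)$. The same inequality gives midpoint concavity, and monotonicity is clear. This proves i).

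If $|w|=\ell$ and $S(w)\leq\alpha\ell$, then \eqref{basic2} and the inequality of the means give $2^{\ell-1}\leq q(w)^2\leq(\alpha+1)^{2\ell}$. This proves ii).

Let $s<1/2$. Keeping only the words with entries at most $\alpha$, we get
\[
W_s(\ell,\alpha\ell)\geq\big(\lfloor\alpha\rfloor(\alpha+1)^{-2s}\big)^\ell\geq\big(\alpha^{1-2s}/4\big)^\ell .
\]
In the other direction,
\[
W_s(\ell,\alpha\ell)\leq\Big(e\sum_{a\geq1}a^{-2s}e^{-a/\alpha}\Big)^\ell\leq\Big(e\,\alpha^{1-2s}\int_0^\infty y^{-2s}e^{-y}\,dy\Big)^\ell .
\]
For $s>1/2$ we have $\ell^{-1}\log(W_s(\ell,\alpha\ell)/4)\leq F_s(\alpha)\leq P(s)$. Letting $\alpha\to\infty$ and then $\ell\to\infty$ completes the proof of iii).

Clearly $F_0\geq0$. Let $0<\tau<1$. The Lebesgue average of $e^{-\tau a_{n+1}}$ over any basic interval of rank $n$ is at most
\[
1-\sum_{a\leq1/\tau}\frac{1-e^{-\tau a}}{3a^2}\leq1-\frac\tau6\log\frac1\tau .
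\]
By Markov's inequality, $F_1(\alpha)\leq\tau\alpha-\frac\tau6\log\frac1\tau$, which is negative for small $\tau$.
\end{proof}

The next lemma supplies the partial quotients between two consecutive times $n_k$. It matters that the constant is uniform in $\ell$ and $\alpha$.

\begin{lem}\label{filler}
Let $0<s<t<1$, $t\neq1/2$, and $\epsilon>0$. There is a constant $C$ with the following property. For all $\ell\geq1$ and $\alpha\geq1$ there is a random word of length $\ell$, with sum at most $(1+\epsilon)\alpha\ell$ and entries at most $\max(\alpha,C)$, such that the probability $\pi(v)$ that it begins with a given word $v$ satisfies
\[
\pi(v)\,q(v)^{2s}\leq Ce^{-|v|F_t(\alpha)}.
\]
\end{lem}

\begin{proof}
Put $\kappa=\frac12(t-s)\log2$. We choose $A\geq1$ by Lemma \ref{lemF} iii). If $t<1/2$, we require $4\alpha^{2s-1}\leq e^{-F_t(\alpha)}$ for all $\alpha\geq A$. If $t>1/2$, we require $F_t(A)\geq P(t)-\kappa$.

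If $t<1/2$ and $\alpha\geq A$, take independent entries, uniformly distributed in $\{1,\dots,\lfloor\alpha\rfloor\}$. Then $\pi(v)q(v)^{2s}\leq(4\alpha^{2s-1})^{|v|}$, as required.

In the remaining cases $F_t(\alpha)$ is bounded. Let $\beta$ be the smallest of the numbers $(1+\epsilon)^i$, $i\geq0$, with $\beta\geq\min(\alpha,A)$. Then $\beta\leq(1+\epsilon)\alpha$ and $F_t(\beta)\geq F_t(\alpha)-\kappa$. Only finitely many values of $\beta$ occur, and $F_s(\beta)\geq F_t(\beta)+2\kappa$. So there is $L$, independent of $\alpha$, such that
\[
W:=W_s(L,\beta L)\geq4e^{L(F_t(\beta)+\kappa)}\geq4e^{LF_t(\alpha)}.
\]
Give each $y\in\N^L$ with $S(y)\leq\beta L$ the probability $q(y)^{-2s}/W$. Concatenate $\lfloor\ell/L\rfloor$ independent words with this law, and complete with ones. The sum is at most $\beta\ell$ and the entries are at most $\beta L$. A word $v$ with $\pi(v)>0$ consists of $i=\lfloor|v|/L\rfloor$ such words followed by fewer than $L$ bounded entries. By \eqref{basic1},
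\[
\pi(v)q(v)^{2s}\leq C'(4/W)^i\leq C'e^{-iLF_t(\alpha)}\leq Ce^{-|v|F_t(\alpha)}.\qedhere
\]
\end{proof}

In the next two lemmas, $s\in(0,1)$ is fixed and $\varphi:\N\to[1,\infty)$ is non-decreasing and unbounded. For a probability measure $\mu$ on the irrationals of $(0,1)$, write $\mu(w)=\mu(I(w))$ and
\begin{align*}
e_n(\mu)&=\sup\{|S(w)-\varphi(n)|:w\in\N^n,\ \mu(w)>0\},\\
\Delta_n(\mu)&=\varphi(n)^{1-s}\max_{w\in\N^n}\mu(w)q(w)^{2s}.
\end{align*}
We consider only measures that charge finitely many words of each length. Thus $e_n(\mu)<\infty$ and $0<\Delta_n(\mu)<\infty$.

\begin{lem}\label{mass}
If $e_n(\mu)=o(\varphi(n))$ and $\sup_n\Delta_n(\mu)<\infty$, then $\dim_HE_\varphi\geq s$.
\end{lem}

\begin{proof}
We have $\mu(E_\varphi)=1$. There is $C$ such that every $w\in\N^n$ with $\mu(w)>0$ has entries at most $C\varphi(n)$ and satisfies $\mu(w)\leq C\varphi(n)^{s-1}|I(w)|^s$.

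Let $U$ be a short open interval. It is the union of the maximal basic intervals contained in it. Those of rank $n$ lie in basic intervals of rank $n-1$ that meet $U$ without being contained in it, and there are at most two of these. So at most $2C\varphi(n)$ maximal intervals of rank $n$ have positive measure, and their total length is at most $r_n=\min(|U|,2^{3-n})$. By H\"older's inequality, their total measure is at most
\[
C\varphi(n)^{s-1}(2C\varphi(n))^{1-s}r_n^s=C'r_n^s.
\]
Summing over $n$ gives $\mu(U)\leq C''|U|^s\log(1/|U|)$. The mass distribution principle \cite[Principle 4.2]{Fa} finishes the proof.
\end{proof}

\begin{lem}\label{glue}
Let $\delta_i>0$ tend to $0$. Suppose that for each $i\geq1$ there is a measure $\nu_i$ such that $\lim_n\Delta_n(\nu_i)=0$ and $e_n(\nu_i)\leq\delta_i\varphi(n)$ for all large $n$. Then $\dim_HE_\varphi\geq s$.
\end{lem}

\begin{proof}
We construct integers $N_1<N_2<\cdots$ and measures $\mu_i$ such that
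\begin{equation}\label{induction}
\lim_{n\to\infty}\Delta_n(\mu_i)=0,\qquad e_n(\mu_i)\leq3\delta_i\varphi(n)\ \text{ for all large }n.
\end{equation}
Take $\mu_1=\nu_1$. Suppose that $\mu_i$ is given, and write $\nu=\nu_{i+1}$. The sequence $\Delta_n(\nu)$ is positive and tends to $0$, so there are arbitrarily large $N$ with
\[
\Delta_n(\nu)\leq\Delta_N(\nu)\quad\text{for all }n\geq N.
\]
Choose such an $N=N_i$, larger than the previous one, so that also $\Delta_N(\mu_i)\leq1/4$, $e_N(\mu_i)\leq3\delta_i\varphi(N)$, and $e_n(\nu)\leq\delta_{i+1}\varphi(n)$ for all $n\geq N$. Let $u\in\N^N$ attain the maximum in $\Delta_N(\nu)$. For $w\in\N^N$ and any word $v$, define
\[
\mu_{i+1}(wv)=\mu_i(w)\,\frac{\nu(uv)}{\nu(u)}.
\]
By \eqref{basic1}, $q(wv)\leq2q(w)q(uv)/q(u)$. Hence for $n\geq N$,
\begin{equation}\label{glue1}
\Delta_n(\mu_{i+1})\leq4\Delta_N(\mu_i)\frac{\Delta_n(\nu)}{\Delta_N(\nu)}\leq\frac{\Delta_n(\nu)}{\Delta_N(\nu)}\leq1.
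\end{equation}
Since $|S(wv)-S(uv)|\leq|S(w)-S(u)|$, we also have, for $n\geq N$,
\begin{equation}\label{glue2}
e_n(\mu_{i+1})\leq e_N(\mu_i)+e_N(\nu)+e_n(\nu)\leq(3\delta_i+\delta_{i+1})\varphi(N)+\delta_{i+1}\varphi(n).
\end{equation}
As $\varphi(n)\to\infty$, the measure $\mu_{i+1}$ satisfies \eqref{induction}.

The measures $\mu_i$ and $\mu_{i+1}$ agree on words of length at most $N_i$. So there is a measure $\mu$ that agrees with $\mu_i$ on these words, for every $i$. For $N_i\leq n\leq N_{i+1}$, inequalities \eqref{glue1} and \eqref{glue2} give $\Delta_n(\mu)\leq1$ and $e_n(\mu)\leq(3\delta_i+2\delta_{i+1})\varphi(n)$. Now apply Lemma \ref{mass}.
\end{proof}

\section{Proofs}

Fix $\epsilon\in(0,1/10)$ and write $\varphi_k=\varphi(n_k)$. Constants may depend on $\varphi$, $\epsilon$ and the exponents $s,t$, but not on $k$ or $n$. By \eqref{defn},
\begin{equation}\label{flat}
\varphi_{k-1}\leq\varphi(n)<(1+\epsilon)\varphi_{k-1}\leq\varphi_k\qquad(n_{k-1}\leq n<n_k).
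\end{equation}
In particular $\epsilon^2\varphi_{k-1}\leq b_k\leq(\epsilon+\epsilon^2)\varphi_{k-1}$. The \emph{$k$-th block} of $x$ is the word $(a_{n_{k-1}+1}(x),\dots,a_{n_k}(x))$, of length $\ell_k+1$. Put
\begin{align*}
Q_k(s)&=\sum_{j=1}^k\ell_jF_s(b_j/\ell_j)+(1-2s)\sum_{j=1}^{k-1}\log\varphi_j-s\log\varphi_k,\\
D_k&=\sum_{j=1}^k(\ell_j\log2+\log\varphi_j).
\end{align*}
Equation \eqref{eqmain} reads $Q_k(s)=0$. Since $\varphi_j\to\infty$ and $n_k=1+k+\sum_{j\leq k}\ell_j$, we have
\begin{equation}\label{Dk}
k=o(D_k),\qquad n_k=O(D_k).
\end{equation}
By Lemma \ref{lemF}, $Q_k$ is continuous, $Q_k(1)<0\leq Q_k(0)$, and $Q_k(s)-Q_k(t)\geq(t-s)D_k$ for $s<t$. So $s_k(\epsilon)$ is well defined. With $s(\epsilon)=\liminf_ks_k(\epsilon)$, we get for $s\in[0,1]$
\begin{equation}\label{sign}
\liminf_{k\to\infty}\frac{Q_k(s)}{D_k}>0\ \text{ if }s<s(\epsilon),\qquad
\liminf_{k\to\infty}\frac{Q_k(s)}{D_k}<0\ \text{ if }s>s(\epsilon).
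\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
It suffices to prove that $\dim_HE_\varphi\leq s(\epsilon)$ for every $\epsilon$, and that $\dim_HE_\varphi\geq\limsup_{\epsilon\to0}s(\epsilon)$.

\medskip
\noindent\emph{The upper bound.} Let $s(\epsilon)<s<1$; if $s(\epsilon)=1$, there is nothing to prove. Put $d_k=\epsilon\varphi_k/(2(\ell_k+1))$. Call a word of length $\ell_k+1$ \emph{$k$-admissible} if
\begin{itemize}
\item[(a)] its first $\ell_k$ entries are at most $2\varphi_{k-1}$ and, if $\ell_k\geq1$, their sum is at most $b_k-\epsilon^2\varphi_{k-1}/2$;
\item[(b)] its largest entry lies in $[d_k,2\varphi_k]$.
\end{itemize}
If $x\in E_\varphi$, then by \eqref{flat},
\begin{align*}
S_{n_k-1}(x)-S_{n_{k-1}}(x)&=\varphi(n_k-1)-\varphi_{k-1}+o(\varphi_{k-1}),\\
S_{n_k}(x)-S_{n_{k-1}}(x)&=\varphi_k-\varphi_{k-1}+o(\varphi_k),
\end{align*}
and $\varphi_k-\varphi_{k-1}\geq\epsilon\varphi_k/(1+\epsilon)$. So the $k$-th block of $x$ is $k$-admissible for all large $k$. Since $E_\varphi\neq\emptyset$, this also shows that $b_k\geq\ell_k$ for large $k$.

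It is therefore enough to fix a large $K$ and a word $u\in\N^{n_K}$, and to prove $\dim_HX\leq s$, where $X$ is the set of $x\in I(u)$ whose $k$-th block is $k$-admissible for every $k>K$.

Write a $k$-admissible word as $z=vav'$, where $a$ is the first occurrence of its largest entry. Deleting the largest entry leaves a sum no greater than deleting the last one, so $S(vv')\leq b_k$. Also $q(z)\geq aq(vv')/2$ by \eqref{basic1}. We sum over the position of $a$, the word $vv'$ and the value of $a$, and use Lemma \ref{lemF} i):
\begin{equation}\label{block}
\begin{split}
\sum_{z\ k\text{-admissible}}q(z)^{-2s}&\leq(\ell_k+1)\cdot4W_s(\ell_k,b_k)\cdot2\varphi_kd_k^{-2s}\\
&\leq C(\ell_k+1)^3e^{\ell_kF_s(b_k/\ell_k)}\varphi_k^{1-2s}.
\end{split}
\end{equation}

The last block of a cover can be treated more economically. We claim that for $k>K$ and $w\in\N^{n_{k-1}}$, the points of $I(w)$ with an admissible $k$-th block can be covered by intervals $U\subset I(w)$ with
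\begin{equation}\label{last}
\sum|U|^s\leq Cn_k^7\,q(w)^{-2s}e^{\ell_kF_s(b_k/\ell_k)}\varphi_k^{-s}.
\end{equation}
If $\varphi_k\leq n_k^4$, take the intervals $I(wz)$ and apply \eqref{block}.

Suppose that $\varphi_k>n_k^4$. Let $V_m$, $0\leq m\leq\ell_k$, be the set of words $v$ of length $m$ that occur in a decomposition $z=vav'$ as above. We take the intervals $J(wv,d_k)$ with $v\in\bigcup_mV_m$. By \eqref{basic3} and Lemma \ref{lemF} i), the bound \eqref{last} will follow from
\begin{equation}\label{Vm}
\sum_{v\in V_m}q(v)^{-2s}\leq8W_s(\ell_k,b_k).
\end{equation}
This is clear for $m=\ell_k$. Let $r=\ell_k-m\geq1$ and $V_m\neq\emptyset$. Then (a) and (b) give $d_k\leq2\varphi_{k-1}$, hence $\varphi_{k-1}\geq\epsilon n_k^3/4$. As $K$ is large, $\epsilon^2\varphi_{k-1}/2\geq4r^2$. By (a), we have $S(vy)\leq b_k$ for all $v\in V_m$ and $y\in\{1,\dots,4r\}^r$. By \eqref{basic3}, these words $y$ satisfy
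\[
\sum_yq(y)^{-2s}\geq\sum_y|I(y)|\geq1-\frac{2r}{4r+1}\geq\frac12 .
\]
Since $q(vy)\leq2q(v)q(y)$, we obtain \eqref{Vm}, and with it the claim.

Apply \eqref{block} to the blocks $K+1,\dots,k-1$ and \eqref{last} to the $k$-th block. We get a cover of $X$ by intervals of length at most $2^{1-n_{k-1}}$ with
\[
\sum|U|^s\leq C_K\,n_k^7\,e^{Q_k(s)}\prod_{j=1}^kC(\ell_j+1)^3 .
\]
For every $\eta>0$ there is $C_\eta$ such that $\log(C(\ell+1)^3)\leq\eta\ell+C_\eta$ for all $\ell\geq0$. By \eqref{Dk}, the right side above is therefore $\exp(Q_k(s)+o(D_k))$. By \eqref{sign}, it tends to $0$ along a subsequence. Hence $\dim_HX\leq s$.

\medskip
\noindent\emph{The lower bound.} By Lemma \ref{glue}, it suffices to construct, for $0<s<s(\epsilon)$, a measure $\nu$ such that $\Delta_n(\nu)\to0$ and $e_n(\nu)\leq7\epsilon\varphi(n)$ for large $n$. Fix $t\in(s,s(\epsilon))$ with $t\neq1/2$. Let $Z_k$ be the set of integers in
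\[
\big[(1+5\epsilon)\varphi_k,\ (1+5\epsilon+\epsilon^2)\varphi_k\big].
\]
Note that $\liminf\varphi(n)/n\geq1$, because $E_\varphi\neq\emptyset$. So we can choose $K$ such that, for all $k\geq K$,
\[
b_k\geq\ell_k,\qquad\#Z_k\geq\epsilon^2\varphi_k/2,\qquad\min Z_k\geq n_k .
\]

We define $\nu$ as the law of a random sequence. It begins with a fixed word of length $n_K$ whose sum is in $Z_K$. Suppose that the first $n_{k-1}$ entries have been chosen, with $S_{n_{k-1}}\in Z_{k-1}$. Choose the next $\ell_k$ entries, independently of the past, by Lemma \ref{filler} with $\alpha=b_k/\ell_k$. Their sum is at most $(1+\epsilon)b_k\leq(\epsilon+3\epsilon^2)\varphi_{k-1}$, so
\[
S_{n_k-1}\leq(1+6\epsilon+4\epsilon^2)\varphi_{k-1}<(1+5\epsilon)\varphi_k .
\]
We may thus choose $a_{n_k}\geq1$ so that $S_{n_k}$ is uniformly distributed in $Z_k$. Then $a_{n_k}\leq2\varphi_k$. By \eqref{flat}, we have $\varphi(n)\leq S_n\leq(1+7\epsilon)\varphi(n)$ for all $n\geq n_K$, which is the required bound on $e_n(\nu)$.

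Put $f_j=F_t(b_j/\ell_j)$, with $f_j=0$ if $\ell_j=0$. Let $n=n_k+m$ with $k>K$ and $0\leq m\leq\ell_{k+1}$. The entry $a_{n_j}$ takes each value with conditional probability at most $2/(\epsilon^2\varphi_j)$. Lemma \ref{filler} and \eqref{basic1} then give, for every $w\in\N^n$,
\[
\nu(w)q(w)^{2s}\leq C^k\exp\Big(-\sum_{j=1}^k\ell_jf_j-mf_{k+1}\Big)\prod_{j=1}^k\varphi_j^{2s-1}.
\]
We multiply by $\varphi(n)^{1-s}\leq2\varphi_k^{1-s}$ and use the definition of $Q_k(t)$:
\begin{equation}\label{Delta}
\Delta_n(\nu)\leq2C^k\Big(\prod_{j=1}^k\varphi_j^{-(t-s)}\Big)\exp\big(-Q_k(t)-mf_{k+1}\big).
\end{equation}
The factor before the exponential tends to $0$, since $\varphi_j\to\infty$. It remains to check that $Q_k(t)+mf_{k+1}\geq0$ for large $k$.

If $f_{k+1}\geq0$, this follows from \eqref{sign}. Suppose that $f_{k+1}<0$. By Lemma \ref{lemF} iii), $F_t(\alpha)>0$ for large $\alpha$. Hence $\epsilon^2\varphi_k\leq b_{k+1}\leq C\ell_{k+1}$, and so $\log\varphi_k=o(D_{k+1})$ along these $k$. Therefore
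\begin{align*}
Q_k(t)+mf_{k+1}&\geq Q_k(t)+\ell_{k+1}f_{k+1}\\
&=Q_{k+1}(t)+t\log\varphi_{k+1}-(1-t)\log\varphi_k\\
&\geq Q_{k+1}(t)-o(D_{k+1}),
\end{align*}
which is positive for large $k$ by \eqref{sign}. Thus $\Delta_n(\nu)\to0$, and the theorem is proved.
\end{proof}

\begin{proof}[Proof of Theorem \ref{super}]
Put $\theta(\epsilon)=\liminf_k\theta_k(\epsilon)$. By Theorem \ref{main}, it suffices to show that
\begin{equation}\label{maxmin}
\max\Big(s(\epsilon),\frac12\Big)=\theta(\epsilon),\qquad\min\Big(s(\epsilon),\frac12\Big)=\frac1{2+\xi}.
\end{equation}
Write $m_j=n_j-1$ and $h_j=\ell_j+1$. For $\ell_j\geq1$ we have $b_j/\ell_j\geq\epsilon^2\varphi(m_j)/(2m_j)$, which tends to infinity.

Let $1/2<s<1$. Let $R_k(s)$ be the left side of \eqref{eqP} minus the right side; it is strictly decreasing in $s$. By Lemma \ref{lemF} iii) and \eqref{Dk},
\[
Q_k(s)-R_k(s)=o(n_k)+O(k)=o(D_k).
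\]
By \eqref{sign}, $R_k(s)>0$ for all large $k$ if $s<s(\epsilon)$, and $R_k(s)<0$ for infinitely many $k$ if $s>s(\epsilon)$. This gives the first equality in \eqref{maxmin}.

Now let $0<s<1/2$. Since $b_j/\varphi_{j-1}$ lies between two positive constants, Lemma \ref{lemF} iii) gives
\begin{equation}\label{QH}
Q_k(s)=(1-2s)H_k-s\log\varphi_k+O(n_k),\qquad H_k=\sum_{j=1}^kh_j\log\frac{\varphi_{j-1}}{h_j}.
\end{equation}
Put $\Lambda(n)=\sum_{i\leq n}\log(\varphi(i)/i)$, so that $\Lambda(n)/n\to\infty$. We claim that
\begin{equation}\label{HL}
H_k=(1+o(1))\Lambda(m_k).
\end{equation}
Let $H_k'=\sum_{j\leq k}h_j\log(\varphi_{j-1}/m_j)$. The sets $\{n_{j-1},\dots,m_j\}$, $j\leq k$, partition $\{1,\dots,m_k\}$, and the $j$-th has $h_j$ elements. The mean of $\log(m_j/i)$ over this set is non-negative. It is at most the mean over $\{1,\dots,m_j\}$, which is at most $1$. With \eqref{flat}, this gives $H_k'=\Lambda(m_k)+O(n_k)$.

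Fix $\eta>0$. We apply $\log y\leq\sigma+ye^{-\sigma}$ with $y=m_j/h_j$ and $\sigma=\eta\log(\varphi_{j-1}/m_j)$:
\[
0\leq H_k-H_k'=\sum_{j=1}^kh_j\log\frac{m_j}{h_j}\leq\eta H_k'+\sum_{j=1}^km_j\Big(\frac{m_j}{\varphi_{j-1}}\Big)^\eta .
\]
Consider the indices $j$ with $2^r\leq m_j<2^{r+1}$. The corresponding $\varphi_{j-1}$ are at least a fixed positive multiple of $2^r$, and consecutive ones have ratio at least $1+\epsilon$. So these indices contribute at most $C_\eta2^r$ to the last sum, and that sum is at most $2C_\eta n_k$. Since $\eta$ is arbitrary, \eqref{HL} follows.

If $n_k\leq n+1<n_{k+1}$ and $k$ is large, then $\log\varphi(n+1)\leq\log\varphi_k+1$ and $\Lambda(n)\geq\Lambda(m_k)$. Hence $\limsup_k\log\varphi_k/\Lambda(m_k)=\xi$. By \eqref{QH} and \eqref{HL},
\[
\liminf_{k\to\infty}\frac{Q_k(s)}{\Lambda(m_k)}=1-(2+\xi)s,
\]
which gives the second equality in \eqref{maxmin}.
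\end{proof}

\begin{proof}[Proof of Corollary \ref{subexp}]
As $\Lambda(n)/n\to\infty$, we have $\xi=0$. Put $\Gamma(\epsilon)=\limsup_kn_k^{-1}\sum_{j\leq k}\log\varphi_j$. Since $\log\varphi_k=o(n_k)$,
\[
\liminf_{k\to\infty}\frac{R_k(s)}{n_k}=P(s)-(2s-1)\Gamma(\epsilon)\qquad(1/2<s<1).
\]
The map $s\mapsto P(s)/(2s-1)$ extends to a decreasing homeomorphism from $[1/2,1]$ onto $[0,\infty]$, and it sends $\theta(\epsilon)$ to $\Gamma(\epsilon)$. So i) follows from Theorem \ref{super}.

If $\varphi(n+1)/\varphi(n)\to1$, then $\varphi_k/\varphi_{k-1}\to1+\epsilon$. Thus $\log\varphi_k\sim k\log(1+\epsilon)$ and $\sum_{j\leq k}\log\varphi_j\sim(\log\varphi_k)^2/(2\log(1+\epsilon))$. By \eqref{flat},
\[
\Gamma(\epsilon)=\frac1{2\log(1+\epsilon)}\limsup_{n\to\infty}\frac{(\log\varphi(n))^2}{n}.
\]
So $\Gamma=0$ if $\log\varphi(n)=o(\sqrt n)$, and $\Gamma=\infty$ otherwise.
\end{proof}

\begin{proof}[Proof of Corollary \ref{full}]
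If the two conditions hold, then $\log\varphi(n)=o(n)$ by \eqref{flat}, and Corollary \ref{subexp} applies with $\Gamma=0$.

Conversely, let $\dim_HE_\varphi=1$. The first condition is known \cite{Ma}, and we give a short proof. Suppose that $\varphi(n)\leq\alpha n/2$ for some $\alpha\geq1$ and all $n$ in an infinite set $\mathcal N$. Then each $x\in E_\varphi$ satisfies $S_n(x)\leq\alpha n$ for all large $n\in\mathcal N$. By Lemma \ref{lemF}, $F_s(\alpha)<0$ for some $s<1$, and then $\sum_nW_s(n,\alpha n)<\infty$. This gives $\dim_HE_\varphi\leq s$, a contradiction. Hence $\varphi(n)/n\to\infty$.

By Theorem \ref{main} and \eqref{maxmin}, we have $\theta_k(\epsilon)\to1$ for every $\epsilon$. By \eqref{eqP},
\[
\frac1{n_k}\sum_{j=1}^k\log\varphi_j\leq\frac{P(\theta_k(\epsilon))}{2\theta_k(\epsilon)-1}\longrightarrow0.\qedhere
\]
\end{proof}

\begin{exa}\label{example}
Let $1<\alpha\leq\beta$ and $\rho>1$. Let $\varphi$ be continuous on $[1,\infty)$, with $\varphi(1)=1$, slope $\alpha$ on the intervals $[\rho^{2i},\rho^{2i+1}]$, $i\geq0$, and slope $\beta$ elsewhere. Then $\dim_HE_\varphi$ is the solution of
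\[
\rho F_s(\alpha)+F_s(\beta)=0.
\]
Indeed, $k=O(\log n_k)$, so the logarithmic terms in $Q_k$ are $o(n_k)$. For large $j$, the ratio $b_j/\ell_j$ is the slope of $\varphi$ up to $O(\epsilon)$, except on blocks containing a break point. On those the ratio is bounded, and their total length up to time $n_k$ is $O(\epsilon n_k)+o(n_k)$. The proportion of $[1,n_k]$ on which the slope is $\alpha$ has upper limit $\rho/(\rho+1)+O(\epsilon)$. Since $F_s$ is non-decreasing and locally Lipschitz on $(1,\infty)$,
\[
\liminf_{k\to\infty}\frac{Q_k(s)}{n_k}=\frac{\rho F_s(\alpha)+F_s(\beta)}{\rho+1}+O(\epsilon),
\]
with implied constant independent of $\epsilon$. Now apply Theorem \ref{main}. For $\alpha=\beta$ this is the spectrum studied in \cite{IJ}.
\end{exa}

\section{Generalizations}\label{gen}

Let $1<p\leq\infty$, with $1/\infty=0$, and let $\|w\|$ denote the $\ell^p$ norm of a word $w$. We consider
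\[
E_{\varphi,p}=\left\{x\in(0,1):\lim_{n\to\infty}\frac{\|(a_1(x),\dots,a_n(x))\|}{\varphi(n)}=1\right\}.
\]
For $p=\infty$ this prescribes the growth of the largest partial quotient. That case was studied in \cite{LR} for multiples of $\exp(n^\gamma)$ with $\gamma\neq1/2$, by Ma \cite{Ma2} for $\gamma=1/2$, and by Fang and Liu \cite{FL} for regularly increasing $\log\varphi$. For $p<\infty$, Liao and Rams \cite{LR2} treated $\varphi(n)^p=\exp(n^\gamma)$ with $\gamma\neq1/2$ and $\varphi(n)^p=\exp(\gamma^n)$, for more general iterated function systems, and left the critical exponent $\gamma=1/2$ aside.

\begin{thm}\label{norms}
Let $\varphi:\N\to[1,\infty)$ be non-decreasing with $\varphi(n)/n^{1/p}\to\infty$, and put
\[
\xi_p=\limsup_{n\to\infty}\frac{\log\varphi(n+1)}{\sum_{i=1}^n\log(\varphi(i)/i^{1/p})}.
\]
Then $\dim_HE_{\varphi,p}=\lim_{\epsilon\to0}\liminf_k\theta_k(\epsilon)$ if $\xi_p=0$, and $\dim_HE_{\varphi,p}=1/(2+\xi_p)$ if $\xi_p>0$.
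\end{thm}

\begin{proof}
Fix $c>0$ and redefine $b_j=c\,\ell_j^{1-1/p}\varphi_{j-1}$ for $\ell_j\geq1$, and $b_j=0$ for $\ell_j=0$. Define $Q_k$ and $s(\epsilon)$ from these numbers as before, so that \eqref{sign} holds. We have $b_j/\ell_j\to\infty$ along the indices with $\ell_j\geq1$.

We first check that \eqref{maxmin} holds with $\xi_p$ in place of $\xi$, so that $s(\epsilon)$ does not depend on $c$. For $s>1/2$ the argument is unchanged. For $s<1/2$, formula \eqref{QH} holds with $H_k=\sum_{j\leq k}h_j\log(\varphi_{j-1}/h_j^{1/p})$, and \eqref{HL} holds with $\Lambda(n)=\sum_{i\leq n}\log(\varphi(i)/i^{1/p})$. Indeed, for $p=\infty$ this follows at once from \eqref{flat}. For $p<\infty$, apply the proof of \eqref{HL} to $\varphi^p$, with $(1+\epsilon)^p$ in place of $1+\epsilon$. It remains to prove the two bounds of Theorem \ref{main} for $E_{\varphi,p}$.

For the upper bound take $c=3$. Let $x\in E_{\varphi,p}$ and let $k$ be large. The first $\ell_k$ entries of the $k$-th block have norm at most $2\varphi_{k-1}$. By H\"older's inequality, their sum is at most $b_k-\varphi_{k-1}$ if $\ell_k\geq1$. By the triangle inequality, the whole block has norm between $\epsilon\varphi_k/2$ and $2\varphi_k$. So the block is $k$-admissible. The covering argument used only admissibility, and it gives $\dim_HE_{\varphi,p}\leq s(\epsilon)$.

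For the lower bound take $c=\epsilon^2$, and replace $S(w)$ by $\|w\|$ in the definition of $e_n$. Lemmas \ref{mass} and \ref{glue} then hold for $E_{\varphi,p}$ with the same proofs, because no entry of $w$ exceeds $\|w\|$ and
\[
\big|\|wv\|-\|uv\|\big|\leq\big|\|w\|-\|u\|\big|.
\]
Let $0<s<t<s(\epsilon)$ with $t\neq1/2$. We construct $\nu$ so that, for $k\geq K$, the first $n_k$ entries have norm in $[\varphi_k,(1+\epsilon^2)\varphi_k]$. For large $K$ we can start with $n_K-1$ ones followed by a suitable entry. The first $\ell_k$ entries of the $k$-th block are given by Lemma \ref{filler} with $\alpha=b_k/\ell_k$. As $\alpha$ is large, they are at most $\alpha$, so their norm is at most $\epsilon^2\varphi_{k-1}$. Hence the first $n_k-1$ entries have norm at most $(1+2\epsilon^2)\varphi_{k-1}<\varphi_k$.

The norm is a non-decreasing, unbounded, $1$-Lipschitz function of the next entry. So at least $\epsilon^2\varphi_k/2$ positive integers $a_{n_k}$, all at most $2\varphi_k$, bring it into $[\varphi_k,(1+\epsilon^2)\varphi_k]$. We choose among them uniformly. Then $e_n(\nu)\leq\epsilon\varphi(n)$ for large $n$. Estimate \eqref{Delta} holds as before, now with $f_{k+1}\geq0$ for all large $k$. Thus $\Delta_n(\nu)\to0$, and Lemma \ref{glue} completes the proof.
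\end{proof}

Corollary \ref{subexp} and its proof therefore carry over to $E_{\varphi,p}$, with the hypothesis $\varphi(n)/n^{1/p}\to\infty$. In particular, for continued fractions and $1<p<\infty$, the critical case $\varphi(n)^p=\exp(\sqrt n)$ of \cite{LR2} has dimension $1/2$.

\end{document}
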